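# The cellular matrix-tree theorem from one matrix factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of both parts of the Cellular Matrix-Tree Theorem of Duval, Klivans and Martin, with weights and all torsion factors. Write the top boundary matrix as $\partial_d=KA$, where the columns of $K$ are an integral basis of the $(d-1)$-cycles. The maximal minors of $A$ describe the $d$-trees, and those of $K$ describe the $(d-1)$-trees. Both formulas then follow from the multiplicativity of the determinant. We quote only the Cauchy–Binet formula and the fact that an integer determinant measures the order of a cokernel.

## 1. The theorem

Let $X$ be a finite cell complex of dimension $d\ge1$, and let $X_k$ be its set of $k$-cells. Let $\partial_k\colon C_k\to C_{k-1}$ be its augmented integral cellular chain complex, so that $C_k=\mathbb ZX_k$ for $k\ge0$ and $C_{-1}=\mathbb Z$. Throughout, $H_k$ denotes reduced integral homology.

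For a set $T\subseteq X_k$, possibly empty, let $X_T$ be the union of $T$ with the $(k-1)$-skeleton. Call $T$ a **$k$-tree** if

$$H_k(X_T)=0\qquad\text{and}\qquad H_{k-1}(X_T)\text{ is finite.}$$

These $X_T$ are the cellular spanning trees of [8]. Definition 2.2 of that paper also prescribes $|T|$, but the prescribed value is automatic. The two conditions say that $\partial_k$ embeds $\mathbb ZT$ in $\ker\partial_{k-1}$ with finite index. Hence $|T|=\operatorname{rank}\ker\partial_{k-1}=|X_k|-\beta_k+\beta_{k-1}$, where the $\beta_i$ are the reduced Betti numbers of the $k$-skeleton.

Give the $d$-cells weights $w_f$, which may be positive real numbers or independent indeterminates. Put $W=\operatorname{diag}(w_f)$ and $w_T=\prod_{f\in T}w_f$, and define

$$\tau_d(w)=\sum_{d\text{-trees }T}|H_{d-1}(X_T)|^2\,w_T,\qquad 
\tau_{d-1}=\sum_{(d-1)\text{-trees }U}|H_{d-2}(X_U)|^2 .$$

The Laplacian is $L=\partial_dW\partial_d^{\,t}$. Let $\pi_d(w)$ be the product of its nonzero eigenvalues, counted with multiplicity. For $U\subseteq X_{d-1}$, let $L_U$ be $L$ with the rows and columns in $U$ deleted.

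**Theorem** (Duval–Klivans–Martin). *Suppose that $H_{d-1}(X)$ and $H_{d-2}(X)$ are finite, and put $h=|H_{d-2}(X)|$. Then*

$$\pi_d(w)=\frac{\tau_d(w)\,\tau_{d-1}}{h^2},\tag{I}$$

*and for every $(d-1)$-tree $U$,*

$$\tau_d(w)=\frac{h^2}{|H_{d-2}(X_U)|^2}\,\det L_U.\tag{II}$$

Taking all $w_f=1$ gives both parts of [8, Theorem 2.8], the main theorem of that paper. Taking $w_f=x_f^2$ gives its weighted form [8, Theorem 2.12]. Those statements assume that $H_i(X)$ is finite for every $i<d$. It is known that the two degrees above suffice [10, Theorem 3.3].

## 2. The proof

We use two textbook facts. Write $M[T]$ for the submatrix formed by the columns of $M$ indexed by $T$. A $0\times0$ determinant equals $1$.

**Index formula.** An integer matrix $M$, viewed as a map $\mathbb Z^q\to\mathbb Z^p$, has zero kernel and finite cokernel if and only if it is square and nonsingular. In that case $|\operatorname{coker}M|=|\det M|$. (This is clear for a diagonal matrix, and invertible integer row and column operations make any $M$ diagonal.)

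**Cauchy–Binet.** If $M$ has $r$ rows, then $\det(MWM^t)=\sum_{|T|=r}(\det M[T])^2\,w_T$.

Put $C=C_{d-1}$ and $Z=\ker\partial_{d-1}$. As a subgroup of $C$, the group $Z$ is free abelian, say of rank $r$. Let $K$ be a matrix whose $r$ columns form a $\mathbb Z$-basis of $Z$. Every column of $\partial_d$ is a cycle, so there is an integer matrix $A$ with $\partial_d=KA$. Therefore

$$L=KGK^t,\qquad\text{where } G=AWA^t \text{ is an } r\times r \text{ matrix.}\tag{1}$$

**Step 1: the minors of $A$.** Let $T\subseteq X_d$ be arbitrary. The matrix $A[T]$ represents the boundary map $\mathbb ZT\to Z$. By the definition of homology,

$$\ker A[T]=H_d(X_T),\qquad \operatorname{coker}A[T]\cong H_{d-1}(X_T).$$

By the index formula, $T$ is a $d$-tree exactly when $A[T]$ is square and nonsingular, and then $|\det A[T]|=|H_{d-1}(X_T)|$. Cauchy–Binet gives

$$\det G=\tau_d(w).\tag{2}$$

**Step 2: the minors of $K$.** Let $U\subseteq X_{d-1}$ be arbitrary, and let $K_U$ be $K$ with the rows in $U$ deleted. This matrix represents the natural map $Z\to C/\mathbb ZU$. Writing $\partial=\partial_{d-1}$, we have

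$$\ker K_U\cong Z\cap\mathbb ZU=H_{d-1}(X_U),\qquad 
\operatorname{coker}K_U\cong C/(Z+\mathbb ZU)\cong\partial C/\partial(\mathbb ZU).$$

The last isomorphism is induced by $\partial$, whose kernel is $Z$. Multiplying indices in the chain $\partial(\mathbb ZU)\subseteq\partial C\subseteq\ker\partial_{d-2}$ gives

$$|H_{d-2}(X_U)|=h\cdot|\operatorname{coker}K_U|,$$

where both sides may be infinite. By the index formula, $U$ is a $(d-1)$-tree exactly when $K_U$ is square and nonsingular, and then

$$|\det K_U|=|H_{d-2}(X_U)|/h.\tag{3}$$

Cauchy–Binet, applied to $K^t$ with unit weights, gives

$$\det(K^tK)=\tau_{d-1}/h^2.\tag{4}$$

**Proof of (II).** Let $U$ be a $(d-1)$-tree. By (1) and Step 2, $L_U=K_UGK_U^t$ is a product of three $r\times r$ matrices. So (2) and (3) give

$$\det L_U=(\det K_U)^2\det G=\frac{|H_{d-2}(X_U)|^2}{h^2}\,\tau_d(w).$$

**Proof of (I).** By (1), the image of $L$ lies in the column space of $K$, and $LK=K(GK^tK)$. Work over a field containing the weights, and choose a basis that begins with the columns of $K$. In this basis $L$ becomes

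$$\begin{pmatrix}GK^tK&*\\0&0\end{pmatrix}.$$

The matrix $K$ has rank $r$. So does $A$, because $\operatorname{coker}A\cong H_{d-1}(X)$ is finite. Each therefore has a nonzero $r\times r$ minor, and the Cauchy–Binet sums (2) and (4) are nonzero. Thus the nonzero eigenvalues of $L$ are exactly the eigenvalues of $GK^tK$, and

$$\pi_d(w)=\det G\cdot\det(K^tK)=\frac{\tau_d(w)\,\tau_{d-1}}{h^2}.\qquad\blacksquare$$

The cases $d=1$ and $r=0$ need no separate treatment. For $d=1$ we have $h=1$ and the $0$-trees are the single vertices, so we recover Kirchhoff's theorem.

**Example.** The proof uses only the chain complex, so the torsion factors can be seen in small matrices. Take $\partial_{d-2}=0$, unit weights, and

$$\partial_{d-1}=\begin{pmatrix}4&6\end{pmatrix},\qquad
\partial_d=\begin{pmatrix}3&6\\-2&-4\end{pmatrix}
=\begin{pmatrix}3\\-2\end{pmatrix}\begin{pmatrix}1&2\end{pmatrix}=KA .$$

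Then $h=2$, $\tau_d=1^2+2^2=5$ and $\tau_{d-1}=4^2+6^2=52$. The Laplacian

$$L=\begin{pmatrix}45&-30\\-30&20\end{pmatrix}$$

has the single nonzero eigenvalue $65=5\cdot52/2^2$, as in (I). If $U$ is the first $(d-1)$-cell, then $\det L_U=20$, and (II) reads $5=(2^2/4^2)\cdot20$.

## 3. Earlier proofs, and what is new

The theorem grew out of work of Kalai [12] and Adin [2]. Versions are due to Duval, Klivans and Martin [7, 8], Lyons [13] and Petersson [15]. (I know [15] only through the accounts in [5] and [10].) The earlier proofs known to me follow two routes.

### Expansion over pairs

The proof in [7, 8] expands $\pi_d$ as a sum of squared minors of $\partial_d$. Each minor depends on a pair $(T,U)$. The work lies in deciding which pairs contribute and in separating each minor into a factor for $T$ and a factor for $U$. The weighted theorem in [1] uses the same lemmas. The recent basis-free treatment in [11, §10.5] also works with the relative boundary map of a pair.

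The most economical version of this route that I know is that of Martin, Maxwell, Reiner and Wilson [14, §2 and Theorem 5.3]. They sketch (I) when the lower homology vanishes. They use the principal-minor expansion, Cauchy–Binet, a row-basis and column-basis criterion, Gale duality, and the long exact sequence of the pair $(X_T,X_U)$.

Bernardi and Klivans [3] give a short elementary proof of a related formula, whose weights are the relative orders $|H_{d-1}(X_T,X_U)|^2$. To obtain (I) or (II) from it, one must still identify their roots with the $(d-1)$-trees and separate those weights.

In Section 2, the factorization $\partial_d=KA$ separates $T$ from $U$ before any determinant is expanded, so pairs never occur. The effect on the proof in [8] is as follows.

| Ingredient in [8] | In Section 2 |
|---|---|
| "Two out of three" property (Proposition 2.3) | Not used |
| Nonsingularity criterion for pairs, by a long exact sequence (Proposition 2.6) | Not used |
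| Evaluation of the minor for a pair, by the same sequence (Proposition 2.7) | Replaced by the two cokernels in Steps 1 and 2 |
| Matching the sizes of trees, by Euler characteristics (Lemma 2.9) | Not used, since the index formula forces the matrices to be square |
| Principal-minor expansion of the characteristic polynomial | Replaced by one block triangular matrix |

Gale duality and the row-basis and column-basis criterion of [14] are not needed either. Both facts quoted in Section 2 are already used in [8], so the argument brings in no stronger tool.

### Lattices and covolumes

Integral bases have been used in this subject before, and the following results are the closest antecedents of our proof.

- Lyons [13, §3] writes the boundary matrix of a single tree in an integral basis, to show that the probability of the tree is proportional to its squared torsion. Step 1 applies this device to the whole boundary matrix at once.
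- Catanzaro, Chernyak and Klein [5, Theorem C], extending [15], express $\pi_d(w)$ as $\tau_d(w)$ times a covolume factor. Their proof uses a higher network theorem, a logarithmic derivative and a low-temperature limit.
- Identities (3) and (4) are known. They are contained in a theorem of Cappell and Miller [4, Theorem 2.1] on mesh matrices, which extends Trent's theorem for graphs [17]. Step 2 proves the case we need from one kernel and one cokernel.
- Piquerez [16, Theorems 2.12 and 3.7] proves a duality theorem for tree polynomials of families of integer vectors, and a simplicial form of Kirchhoff's theorem.

In particular, (I) can be deduced by combining the main theorems of [5] and [4]. Section 2 assumes neither of them.

**The contribution of this note is the proof, not the formulas.** The single factorization (1) reduces both (I) and (II) to $\det(PQ)=\det P\det Q$. Computing kernels and cokernels for arbitrary sets of cells then settles at once which sets are trees, how large they are, and what their torsion weights are. I have not found the theorem proved this way elsewhere.

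## 4. The same proof gives the known extensions

This section is not needed for the theorem. It shows that the shorter argument also gives two more general forms found in the literature.

### Weights in two dimensions

Give the $(d-1)$-cells weights as well, and put $V=\operatorname{diag}(v_e)$. Take all the weights $v_e,w_f$ to be positive reals, or all to be independent indeterminates. The proof of (I) applies to $LV=KGK^tV$, with $K^tVK$ in place of $K^tK$. By (2), (3) and Cauchy–Binet, the product of the nonzero eigenvalues of $LV$ is

$$\det G\cdot\det(K^tVK)=\frac{\tau_d(w)}{h^2}\sum_{(d-1)\text{-trees }U}|H_{d-2}(X_U)|^2\prod_{e\in X_{d-1}\setminus U}v_e .$$

Since $LV$ is similar to $V^{1/2}LV^{1/2}$, this is the doubly weighted formula of [14, Theorem 5.3] and [1, Theorem 1.1].

### Arbitrary complexes

Now drop all assumptions on the homology of $X$. Formulas of this generality appear in [13], [5] and [9].

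Call $T\subseteq X_d$ a *spanning forest* if it indexes a column basis of $\partial_d$ over $\mathbb Q$. Call $U\subseteq X_{d-1}$ a *root* if its complement indexes a row basis. Write $\operatorname{tor}$ for the torsion subgroup, and put

$$F(w)=\sum_{\text{spanning forests }T}|\operatorname{tor}H_{d-1}(X_T)|^2\,w_T,\qquad \theta=|\operatorname{tor}H_{d-1}(X)|.$$

**Proposition.** *For every root $U$,*

$$\det L_U=\frac{|H_{d-1}(X,X_U)|^2}{\theta^2}\,F(w).$$

*Moreover,*

$$\pi_d(w)=\frac{F(w)}{\theta^2}\sum_{\text{roots }U}|H_{d-1}(X,X_U)|^2 .$$

*Proof.* Define $K$, $A$, $G$ and $r$ as before, but with $Z$ replaced by

$$Z^\circ=\{c\in C: mc\in\operatorname{im}\partial_d\text{ for some integer }m\ge1\}.$$

Both $K$ and $A$ have rank $r=\operatorname{rank}\partial_d$. Hence the columns of $A$ satisfy the same linear relations as the columns of $\partial_d=KA$, and the rows of $K$ satisfy the same relations as its rows. So the spanning forests are the sets $T$ with $A[T]$ square and nonsingular, and the roots are the sets $U$ with $K_U$ square and nonsingular.

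We have $Z^\circ\subseteq Z$, and $Z/Z^\circ$ is torsion-free. For a spanning forest $T$, the finite group $\operatorname{coker}A[T]\cong Z^\circ/\partial_d(\mathbb ZT)$ is therefore $\operatorname{tor}H_{d-1}(X_T)$. Cauchy–Binet gives $\det G=F(w)$. In the same way, $|\operatorname{coker}A|=\theta$.

By the definition of relative cellular homology, $H_{d-1}(X,X_U)=\operatorname{coker}(K_UA)$. For a root $U$ the map $K_U$ is injective, so

$$|H_{d-1}(X,X_U)|=|\operatorname{coker}K_U|\cdot|\operatorname{coker}A|=\theta\,|\det K_U|.$$

As in Section 2, $\det L_U=(\det K_U)^2\det G$ and $\pi_d(w)=\det G\cdot\det(K^tK)$. Expanding $\det(K^tK)$ by Cauchy–Binet finishes the proof. $\blacksquare$

For the standard facts on cellular homology used in this note, see [6, §2.2].
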